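\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Representation of measures by a single flow]
{Regular representation of measures\\ by a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jost, Matveev, Portegies and Rodrigues on representing a family of probability measures by random maps of class $C^k$, where the densities may vanish at the boundary of the manifold. The representation is the time-one map of one explicit vector field, and it is controlled near the boundary by a conserved quantity. As a by-product, the transport maps are homeomorphisms and the reference density is arbitrary.
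\end{abstract}

\keywords{Markov chain, random maps, representation of measures, Moser coupling}
\maketitle

\section{Introduction}

Let $\{\mu_x\}_{x\in X}$ be probability measures on a manifold $M$, indexed by a second manifold $X$. To \emph{represent} this family is to find a probability space $(\Omega,\mathbb P)$ and a measurable map $T:X\times\Omega\to M$ such that the random point $T(x,\cdot)$ has law $\mu_x$ for each $x$. The family is \emph{boundedly $C^k$-representable} if this can be done with one bound on the $C^k$-norms of all the maps $T(\cdot,\omega)$.

The motivation comes from random dynamics. When $X=M$, the family is the transition kernel of a Markov chain, and a representation realises the chain as a composition of independent random maps. Arguments for stochastic stability often need such maps, together with bounds on their derivatives.

\subsection{Main result}
Jost, Matveev, Portegies and Rodrigues \cite{JMPR16} proved bounded $C^k$-representability for compact $M$ and $X$ and for $C^k$ densities that are positive in the interior of $M$ and decay in a controlled way at $\partial M$. We give a simpler proof of their theorem, which we state in a slightly stronger form as Theorem~\ref{th:main}.

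The original proof glues two transports. The first rearranges the mass along the rays of a collar. It needs a reference density lying below the whole family, and it has to be interpolated to the identity. The second is a Moser coupling for the modified measures on a smaller manifold. Its regularity comes from a Neumann problem, $W^{2,p}$ estimates, Morrey's inequality and a bootstrap.

We use one Moser flow on the whole interior. Its vector field is obtained by integrating along coordinate lines, and is chosen so that a particle near $\partial M$ keeps constant the mass between itself and the boundary. This conservation law shows that the flow exists for all times in $[0,1]$, and it also determines the time-one map near $\partial M$. The derivative bounds then follow by rescaling. No elliptic theory and no gluing of maps are needed. The only tools are the implicit function theorem and the basic theory of ordinary differential equations.

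\subsection{Previous work on representation of measures}
Continuous representations go back to Blumenthal and Corson \cite{BlC70}, and measurable ones are treated by Kifer \cite{Kif86}. Quas \cite{Qua91} obtained smooth representations on closed manifolds. Jost, Kell and Rodrigues \cite{JKR15} used optimal transport to obtain regular representations under positivity and convexity hypotheses. For densities that degenerate at the boundary, the only earlier proof we know is the one in \cite{JMPR16}.

Several of our ingredients are borrowed. The decay assumptions, the use of monotone rearrangement along collar rays, and the estimate in Lemma~\ref{le:bound} are due to \cite{JMPR16}. There the estimate is proved by tracking the terms of the higher chain rule, which we replace by a scaling argument. The flow method is Moser's \cite{Mos65}; see also \cite{DaM90}. It is well known that on an interval it produces the monotone rearrangement. Lemma~\ref{le:div} is the classical Poincar\'e lemma for compactly supported forms of top degree, with a parameter. Explicit primitives of this kind go back to de Rham, and were used for positive densities on manifolds with boundary or corners in \cite{Ban74,BMPR18}. Versions of Moser's theorem for noncompact manifolds, such as the interior of $M$, appear in \cite{GrS79} and, with parameters, in \cite{PeT16}. Their statements do not include the uniform bounds needed here.

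Our contribution is the observation that one suitably chosen flow carries out both the collar transport and the interior transport, however fast the densities vanish.

\section{Main representability result}
\label{se:result}

Fix $k\ge1$. Let $M$ be a compact connected $n$-manifold of class $C^{k+2}$, with interior $\mathring M$, boundary $\partial M$ and a Riemannian metric of class $C^{k+1}$. If $\partial M$ is empty, everything said about the collar is to be ignored. Let $X$ be a compact manifold of class $C^k$, possibly with boundary. Derivatives $D_x^\beta$ are taken in a fixed finite atlas of $X$ whose charts extend to neighbourhoods of their closures. The $C^k$-norm of a map $X\to M$ is computed in this atlas, after embedding $M$ in a Euclidean space.

We consider probability measures $\mu_x=\rho_x\dd\Vol$, where $\rho_x=\rho(x,\cdot)$ and
\[
\rho\in C^k(X\times M),\qquad \rho>0\ \text{ on }X\times\mathring M.
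\]
As the reference measure we take any probability measure $\mu=f\dd\Vol$ with $f\in C^k(M)$ and $f>0$ on $\mathring M$.

\subsection{Assumptions on the decay of the densities}
\label{suse:assumptions}
Fix a collar $Q:\partial M\times[0,1]\to M$ of class $C^{k+2}$, and write $(a,t)$ for the point $Q(a,t)$. In the collar $\mathrm d\Vol=J(a,t)\dd a\dd t$, where $\mathrm da$ is the volume of $\partial M$ and $J$ is positive and of class $C^{k+1}$.

Following \cite{JMPR16}, we require a constant $A>0$ and functions $E,B\ge1$ of $(a,t)$ such that
\begin{align}
|D_x^\beta\partial_t^j\rho(x,a,t)|&\le\rho(x,a,t)\,E(a,t)^{|\beta|}B(a,t)^j,
\tag{A1}\label{A1}\\
\int_0^t|D_x^\beta\rho(x,a,r)|\dd r&\le\rho(x,a,t)\,\frac{E(a,t)^{|\beta|}}{B(a,t)},
\tag{A2}\label{A2}\\
E(a,t)^k&\le A\,B(a,t)
\tag{A3}\label{A3}
\end{align}
whenever $x\in X$, $a\in\partial M$, $0<t<1$ and $|\beta|+j\le k$.

\subsection{Main Theorem}

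\begin{maintheorem}\label{th:main}
Assume \eqref{A1}--\eqref{A3}. Then there is a continuous map $T:X\times M\to M$, written $T_x(m)=T(x,m)$, with the following properties.
\begin{enumerate}
\item\label{it:push} $(T_x)_*\mu=\mu_x$ for every $x\in X$.
\item\label{it:reg} $T$ is of class $C^k$ on $X\times\mathring M$. Each $T_x$ is a homeomorphism of $M$ that fixes $\partial M$ pointwise and restricts to a $C^k$-diffeomorphism of $\mathring M$.
\item\label{it:bound} The maps $x\mapsto T_x(m)$, for $m\in M$, form a bounded family in the $C^k$-norm.
\end{enumerate}
Hence $\{\mu_x\}_{x\in X}$ is boundedly $C^k$-representable, with $(\Omega,\mathbb P)=(M,\mu)$.
\end{maintheorem}

\begin{remark}
This contains \cite[Theorem 1]{JMPR16}. There $M$ is oriented, and the maps $T_x$ are piecewise $C^k$: they may jump across an interior hypersurface and, as here, need not be differentiable in $m$ at $\partial M$. The reference measure there comes from a particular $C^{k+2}$ function lying below all the $\rho_x$, which has to be adjusted to have mass one. Our hypothesis on $f$ covers any such choice.
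\end{remark}

\subsection*{On the proof of the Main Theorem}
For $s\in[0,1]$ define the interpolated density and its mass along a collar ray by
\[
\eta_{s,x}=(1-s)f+s\rho_x,\qquad
P_{s,x}(a,t)=\int_0^t\eta_{s,x}(a,r)J(a,r)\dd r.
\]
Both are of class $C^k$ in all variables, and $\partial_tP_{s,x}=\eta_{s,x}J>0$ for $t>0$. The function $P_0=P_{0,x}$ does not depend on $x$.

In Section~\ref{se:moser} we construct a flow that carries $\mu$ through the densities $\eta_{s,x}$ and conserves $a$ and $P_{s,x}$ near $\partial M$. The vector field may be singular at $\partial M$, but we never have to estimate it. Near the boundary, the conservation law describes the time-one map by a scalar equation that involves only $f$ and $\rho_x$. Section~\ref{se:collar} bounds the solution of that equation.

\section{Moser coupling for densities that may vanish at the boundary}
\label{se:moser}

The decay assumptions play no role in this section.

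\begin{lemma}\label{le:div}
Let $h\in C^k(X\times\mathring M)$ vanish outside $X\times K$, where $K\subset\mathring M$ is compact, and suppose that $\int h_x\dd\Vol=0$ for all $x$. Then $h_x=\Div Y_x$ for vector fields $Y_x$ that are jointly $C^k$ in $(x,m)$ and vanish outside a compact subset of $\mathring M$ independent of $x$.
\end{lemma}

\begin{proof}
Since $\mathring M$ is connected, we can cover $K$ by chart domains $O_1,\dots,O_p\subset\mathring M$, each diffeomorphic to $\R^n$, such that every $O_i$ with $i>1$ meets an earlier one. We use induction on $p$.

Let $p=1$. In coordinates $u\in\R^n$ we have $\mathrm d\Vol=w\dd u$ and $\Div Y=w^{-1}\sum_i\partial_i(wY^i)$. Fix $\theta\in C_c^\infty(\R)$ with integral one. Put $g_0=wh_x$ and, for $i=1,\dots,n$,
\[
g_i=\theta(u_i)\int_\R g_{i-1}\dd u_i,\qquad
Y_x^i=\frac1w\int_{-\infty}^{u_i}(g_{i-1}-g_i)\dd u_i .
\]
These functions are $C^k$ in $(x,u)$. They vanish outside a fixed cube, because $g_{i-1}-g_i$ has integral zero along each line in the $i$-th direction. Since $g_n=\theta(u_1)\cdots\theta(u_n)\int h_x\dd\Vol=0$, we get $\Div Y_x=(g_0-g_n)/w=h_x$.

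Let $p>1$ and $O=O_1\cup\dots\cup O_{p-1}$. Choose $\lambda\in C^k_c(O_p)$ equal to one near $K\setminus O$, and $b\in C^k_c(O\cap O_p)$ with integral one. Set $h'_x=\lambda h_x-b\int\lambda h_x\dd\Vol$. Then $h'_x$ and $h_x-h'_x$ have integral zero and are supported in fixed compact subsets of $O_p$ and $O$, respectively. Apply the case $p=1$ to the first and the induction hypothesis to the second.
\end{proof}

We recall the standard facts about a time-dependent vector field $V_{s,x}$ that is jointly $C^k$ in time, parameter and position, with $k\ge1$ \cite[Chapters II and V]{Har64}. Trajectories are unique, and can be continued as long as they stay in a compact set. The flow $\Phi_{s,x}$ is jointly $C^k$. Its Jacobian $\mathcal J_{s,x}$ with respect to $\Vol$ satisfies Liouville's equation $\partial_s\mathcal J_{s,x}=((\Div V_{s,x})\circ\Phi_{s,x})\,\mathcal J_{s,x}$.

\begin{proposition}\label{pr:flow}
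There are a continuous map $T$ with properties \eqref{it:push} and \eqref{it:reg} of Theorem~\ref{th:main}, and an open neighbourhood $U$ of $\partial M$ in the collar, such that for all $x\in X$ and $(a,t)\in U\setminus\partial M$,
\begin{equation}\label{eq:ray}
T_x(a,t)=(a,q),\qquad\text{where }0<q<1\text{ and }P_{1,x}(a,q)=P_0(a,t).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the vector field.}
Let $\chi$ be a smooth function on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. In the collar put
\[
Z_x=\chi(t)\,\frac{P_0-P_{1,x}}{J}\,\partial_t ,
\]
and extend $Z_x$ by zero to $M$. Its divergence is
\[
\Div Z_x=\frac{\partial_t\big(\chi\,(P_0-P_{1,x})\big)}{J}
=\chi\,(f-\rho_x)+\chi'\,\frac{P_0-P_{1,x}}{J}.
\]
The first expression shows that $\Div Z_x$ has integral zero, since $\chi\,(P_0-P_{1,x})$ vanishes at $t=0$ and at $t=1$. The second shows that it is jointly $C^k$ and equals $f-\rho_x$ near $\partial M$. Thus Lemma~\ref{le:div} applies to $h_x=f-\rho_x-\Div Z_x$ and gives fields $Y_x$. On $\mathring M$ define the jointly $C^k$ field
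\[
V_{s,x}=\frac{Z_x+Y_x}{\eta_{s,x}} .
\]
Since $\Div(Z_x+Y_x)=f-\rho_x$, it satisfies
\begin{equation}\label{eq:continuity}
\partial_s\eta_{s,x}+\Div(\eta_{s,x}V_{s,x})=0 .
\end{equation}
Choose $\delta\in(0,1)$ such that $\chi=1$ and all the $Y_x$ vanish for $t\le\delta$. Then
\begin{equation}\label{eq:radial}
V_{s,x}=-\frac{\partial_sP_{s,x}}{\partial_tP_{s,x}}\,\partial_t
\qquad\text{for }0<t\le\delta .
\end{equation}

\textbf{Step 2: the trajectories.}
Let $\varepsilon>0$ be the minimum of $P_{s,x}(a,\delta)$ over the compact set $[0,1]\times X\times\partial M$. Fix $x$. For $a\in\partial M$ and $0<c<\varepsilon$, the equation
\begin{equation}\label{eq:level}
P_{s,x}(a,t(s))=c
\end{equation}
has a unique solution $t(s)\in(0,\delta)$ for every $s\in[0,1]$. By implicit differentiation and \eqref{eq:radial}, the curve $s\mapsto(a,t(s))$ is a trajectory of $V_{s,x}$. At time $s$ these trajectories fill $U_{s,x}\setminus\partial M$, where
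\[
U_{s,x}=\{(a,t):0\le t<\delta,\ P_{s,x}(a,t)<\varepsilon\}.
\]
By uniqueness, every other trajectory stays in $\{(s,m):m\notin U_{s,x}\}$, which is a compact subset of $[0,1]\times\mathring M$. So every trajectory, from any initial time, extends to all of $[0,1]$. The flow $\Phi_{s,x}$, with $\Phi_{0,x}=\mathrm{Id}$, therefore consists of diffeomorphisms of $\mathring M$ and is jointly $C^k$.

Put $T_x=\Phi_{1,x}$ on $\mathring M$ and $T_x=\mathrm{Id}$ on $\partial M$. The set $U=U_{0,x}$ does not depend on $x$, and \eqref{eq:level} at $s=0$ and $s=1$ gives \eqref{eq:ray}. As $t\to0$ we have $P_0(a,t)\to0$ uniformly, whereas $\min_{x,a}P_{1,x}(a,r)>0$ for each $r>0$. Hence $q\to0$ uniformly in \eqref{eq:ray}, and $T$ is continuous on $X\times M$. Each $T_x$ is a continuous bijection of the compact space $M$, and so a homeomorphism. This proves \eqref{it:reg}.

\textbf{Step 3: the push forward.}
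We drop the index $x$. By Liouville's equation and \eqref{eq:continuity},
\[
\partial_s\big[(\eta_s\circ\Phi_s)\,\mathcal J_s\big]
=\big[\big(\partial_s\eta_s+\Div(\eta_sV_s)\big)\circ\Phi_s\big]\,\mathcal J_s=0 .
\]
Thus $(\rho_x\circ T_x)\,\mathcal J_1=f$ on $\mathring M$. Since $\partial M$ is a null set, \eqref{it:push} follows by a change of variables.
\end{proof}

\section{Regularity along the collar rays}
\label{se:collar}

The functions $E$ and $B$ specify the scales, $1/E$ in $x$ and $1/B$ in $t$, on which all the derivatives of equation \eqref{eq:ray} are bounded. In this section $C$ denotes constants that depend only on $k$, $\dim X$ and $J$.

\begin{lemma}\label{le:bound}
Assume \eqref{A1}--\eqref{A3}. Let $a\in\partial M$, and let $q:X\to(0,1)$ be a $C^k$ function such that $P_{1,x}(a,q(x))$ equals a constant $c$. Then $|D^\beta q|\le CA$ for $1\le|\beta|\le k$.
\end{lemma}

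\begin{proof}
Fix a point $x_0$ in a chart of $X$ and put $t_0=q(x_0)$. Let $E$, $B$ and $\sigma$ be the values of $E$, $B$ and $\rho J$ at $(x_0,a,t_0)$; from now on they are constants. Near the origin define
\begin{align*}
G(\xi,\tau)&=\frac B\sigma\Big(P_{1,\,x_0+\xi/E}\big(a,\,t_0+\tau/B\big)-c\Big),\\
\varphi(\xi)&=B\big(q(x_0+\xi/E)-t_0\big).
\end{align*}
Then $G(\xi,\varphi(\xi))=0$, $\varphi(0)=0$ and $\partial_\tau G(0,0)=1$. The derivatives of $G$ at the origin of orders $1,\dots,k$ are
\begin{align*}
D_\xi^\beta G(0,0)&=\frac{B}{\sigma E^{|\beta|}}\int_0^{t_0}D_x^\beta\rho(x_0,a,r)\,J(a,r)\dd r,\\
D_\xi^\beta\partial_\tau^{\,j+1}G(0,0)&=\frac{D_x^\beta\partial_t^j(\rho J)(x_0,a,t_0)}{\sigma E^{|\beta|}B^j}\qquad(j\ge0).
\end{align*}
Recall that $J$ is bounded away from zero and has bounded derivatives up to order $k$. So the first expression is at most $C$ in absolute value by \eqref{A2}. The same holds for the second by \eqref{A1}, the Leibniz rule and $B\ge1$.

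Now apply $D_\xi^\beta$ to $G(\xi,\varphi(\xi))=0$ at $\xi=0$. Since $\partial_\tau G(0,0)=1$, this expresses $D^\beta\varphi(0)$ as a polynomial, depending only on $\beta$, in the derivatives of $G$ just bounded and in derivatives of $\varphi$ of lower order. By induction, $|D^\beta\varphi(0)|\le C$ for $1\le|\beta|\le k$. Undoing the scaling, and using $E\ge1$ and \eqref{A3}, we obtain
\[
|D^\beta q(x_0)|=\frac{E^{|\beta|}}{B}\,|D^\beta\varphi(0)|\le C\,\frac{E^k}{B}\le CA.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $T$ and $U$ from Proposition~\ref{pr:flow}. Only \eqref{it:bound} remains to be checked. For $m\in\partial M$, the map $x\mapsto T_x(m)$ is constant. For $m\in M\setminus U$, the bound holds because $T$ is $C^k$ on $X\times\mathring M$ and $X\times(M\setminus U)$ is a compact subset of it. For $m=(a,t)\in U\setminus\partial M$, equation \eqref{eq:ray} gives $T_x(m)=Q(a,q(x))$, where $q$ satisfies the hypotheses of Lemma~\ref{le:bound} with $c=P_0(a,t)$. The bound in the lemma does not depend on $m$, and $Q$ has bounded derivatives up to order $k$. The chain rule completes the proof.
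\end{proof}

\section{Further observations}

\subsection{Densities bounded away from zero}
If $f$ and $\rho$ are positive on $\partial M$ as well, then $V_{s,x}$ is jointly $C^k$ up to the boundary and vanishes there. In that case $T\in C^k(X\times M,M)$, and each $T_x$ is a diffeomorphism of $M$. So the same construction also gives \cite[Proposition 2.1]{JMPR16}, with no decay assumptions.

\subsection{The assumptions that were used}
The decay assumptions enter only through Lemma~\ref{le:bound}. Its proof uses \eqref{A1} only for $|\beta|+j\le k-1$, and \eqref{A2} only for $\beta\ne0$. For $k=1$ it therefore suffices that, for some constant $A$,
\[
\int_0^t|D_x\rho(x,a,r)|\dd r\le A\,\rho(x,a,t)
\]
for all $x\in X$, $a\in\partial M$ and $0<t<1$.

\begin{thebibliography}{BMPR18}

\bibitem[Ban74]{Ban74}
A.~Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord}, Enseignement Math. (2) \textbf{20} (1974), 127--131.

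\bibitem[BlC70]{BlC70}
R.~M. Blumenthal and H.~H. Corson, \emph{On continuous collections of measures}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 193--199.

\bibitem[BMPR18]{BMPR18}
M.~Bruveris, P.~W. Michor, A.~Parusi\'nski and A.~Rainer, \emph{Moser's theorem on manifolds with corners}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4889--4897; arXiv:1604.07787.

\bibitem[DaM90]{DaM90}
B.~Dacorogna and J.~Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 1--26.

\bibitem[GrS79]{GrS79}
R.~E. Greene and K.~Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact manifolds}, Trans. Amer. Math. Soc. \textbf{255} (1979), 403--414.

\bibitem[Har64]{Har64}
P.~Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

\bibitem[JKR15]{JKR15}
J.~Jost, M.~Kell and C.~S. Rodrigues, \emph{Representation of Markov chains by random maps: existence and regularity conditions}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2637--2655; arXiv:1207.5003.

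\bibitem[JMPR16]{JMPR16}
J.~Jost, R.~Matveev, J.~W. Portegies and C.~S. Rodrigues, \emph{On the regular representation of measures}, arXiv:1610.02986 (2016).

\bibitem[Kif86]{Kif86}
Y.~Kifer, \emph{Ergodic theory of random transformations}, Birkh\"auser, Boston, 1986.

\bibitem[Mos65]{Mos65}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[PeT16]{PeT16}
\'A.~Pelayo and X.~Tang, \emph{Moser stability for volume forms on noncompact fiber bundles}, arXiv:1607.03800 (2016).

\bibitem[Qua91]{Qua91}
A.~N. Quas, \emph{On representations of Markov chains by random smooth maps}, Bull. London Math. Soc. \textbf{23} (1991), 487--492.

\end{thebibliography}

\end{document}
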